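\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rim}{\operatorname{rim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Small dilations of lattice $3$-polytopes]{Unimodular triangulations of small dilations of lattice $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $kP$ has a unimodular triangulation for every lattice $3$-polytope $P$ and every integer $k\ge 3$. The statement was known for $k=4$ and for $k\ge 6$, and it is false for $k\le 2$. This settles the cases $k=3$ and $k=5$ left open by Santos and Ziegler. The proof is constructive: White's classification of empty tetrahedra reduces the problem to drawing certain lattice paths in rectangles.
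\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A \emph{lattice polytope} is a polytope with its vertices in a given lattice, which is $\Z^d$ unless we say otherwise. A lattice simplex is \emph{empty} if it contains no lattice point besides its vertices, and \emph{unimodular} if its vertices form an affine lattice basis. A triangulation (always face to face) is \emph{unimodular} if its maximal simplices are.

Every lattice polygon has a unimodular triangulation. This fails in higher dimension, but Knudsen, Mumford and Waterman~\cite{KKMS} showed that every lattice polytope $P$ has a dilation $kP$ that admits one. In dimension three, the factors $k$ that work for all $P$ were known except for two values: $k=4$ and all $k\ge 6$ work, and $k=1,2$ do not~\cite{KantorSarkaria,SantosZiegler}. Santos and Ziegler~\cite{SantosZiegler} left $k=3$ and $k=5$ as open cases. We settle both:

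\begin{theorem}
\label{thm:main}
If $P$ is a lattice $3$-polytope and $k\ge 3$ is an integer, then $kP$ has a unimodular triangulation.
\end{theorem}

\begin{corollary}
\label{coro:threshold}
For each lattice $3$-polytope $P$ there is a $k_0\in\{1,2,3\}$ such that $kP$ has a unimodular triangulation if and only if $k\ge k_0$. The three values of $k_0$ occur.
\end{corollary}

Table~\ref{table:empty} gives $k_0$ for the empty tetrahedra $T(p,q)$ of White's classification (see Theorem~\ref{thm:white}).

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
\textbf{Tetrahedron} $T(p,q)$ & $k_0$ & \textbf{Reference}\\
\hline
$q=1$ & $1$ & classical\\
\hline
$q\ge 2$, \ $p\equiv\pm1 \pmod q$ & $2$ & \cite{KantorSarkaria,SantosZiegler}\\
\hline
$p\not\equiv\pm1 \pmod q$ & $3$ & \cite{SantosZiegler} for $k\ne3$; Theorem~\ref{thm:three} for $k=3$\\
\hline
\end{tabular}
\medskip
\caption{The dilations of empty tetrahedra that have a unimodular triangulation are those with $k\ge k_0$.}
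\label{table:empty}
\end{table}

Triangulations of dilated empty tetrahedra can be glued to one another if they are \emph{standard}, meaning that all their boundary edges are parallel to edges of the tetrahedron. Thus, Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}[Theorems~\ref{thm:large} and~\ref{thm:three}]
\label{thm:standard}
If $T$ is an empty tetrahedron and $k\ge 3$, then $kT$ has a standard unimodular triangulation.
\end{theorem}

Our strategy resembles the one by which Blanco and Santos~\cite{BlancoSantos} classify lattice $3$-polytopes with five lattice points: put an empty tetrahedron in White's normal form, so that all relevant lattice points lie in a few consecutive planes, and solve the resulting planar problems. In our case these planes meet $kT$ in rectangles and cut it into $k$ layers. Section~\ref{sec:prelim} describes this setting.

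In Section~\ref{sec:structure} we triangulate a layer from a \emph{spider}. This is a family of lattice paths that start at a common point of one of the two rectangles, with one path for each boundary edge of the other rectangle. Section~\ref{sec:large} shows that a rectangle of size at least $2\times 2$ always contains a spider, which is enough for $k\ge 4$. For $k=3$ the rectangles have sizes $2\times1$ and $1\times 2$, and that construction does not fit. In Sections~\ref{sec:upper}--\ref{sec:middle} we remove two thin triangles from one rectangle. The paths required by the new boundary edges then fit in less than half of the height of the other rectangle. Section~\ref{sec:all} derives Theorem~\ref{thm:main} and Corollary~\ref{coro:threshold}.

\medskip

The closest earlier results are the following:
\begin{itemize}
\item Kantor and Sarkaria~\cite{KantorSarkaria} proved Theorem~\ref{thm:main} for $k=4$.

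\item Santos and Ziegler~\cite{SantosZiegler} proved Theorem~\ref{thm:standard} for $k\notin\{3,5,7,11\}$, and Theorem~\ref{thm:main} for $k=7,11$ with non-standard triangulations. They also triangulated each individual $5T$ unimodularly, but without the control on the boundary that gluing requires. We take from their paper the coordinates, the notion of standard triangulation, the slicing into layers, and the idea of joining an edge to a monotone lattice path. Our Corollary~\ref{coro:outer} is essentially theirs. They split every layer into triangular prisms, and the spiders replace that step.

\item Weaker decompositions exist already for $k=2$: every $kP$ with $k\ge 2$ has a dissection, not necessarily face to face, into unimodular tetrahedra~\cite[Section~4]{SantosZiegler}. See also~\cite{CodenottiSantos} for unimodular covers.

\item In arbitrary dimension, Haase et al.~\cite{HPPS} gave an explicit bound for the dilation factor, and Liu~\cite{Liu} proved that all sufficiently large factors work for a given $P$. Liu recalls that, in general, $kP$ may have a unimodular triangulation while $(k+1)P$ has none. By Corollary~\ref{coro:threshold} this does not happen in dimension three.
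\end{itemize}

\section{Preliminaries on empty tetrahedra and lattice paths}
\label{sec:prelim}

\subsection{Empty tetrahedra}

\begin{theorem}[White~\cite{White}]
\label{thm:white}
Every empty tetrahedron can be mapped, by an affine automorphism of $\Z^3$, onto
\[
T(p,q):=\conv\{(0,0,0),(1,0,0),(0,0,1),(p,q,1)\}
\]
for some coprime integers $p$ and $q$ with $q\ge1$.
\end{theorem}

If $F$ is an empty triangle, the lattice lines parallel to its edges cut $kF$ into $k^2$ empty triangles. A lattice triangulation of a dilated empty tetrahedron is \emph{standard} if it induces this triangulation on each of the four facets.

For $q=1$, a standard unimodular triangulation of $kT(p,q)$ exists for all $k\ge 1$. It is obtained by cutting the simplex $\{0\le x\le y\le z\le k\}$ along the planes where a coordinate, or a difference of two coordinates, is an integer. We will also use the following result.

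\begin{theorem}[Santos--Ziegler~{\cite[Corollary~3.5]{SantosZiegler}}]
\label{thm:tetragonal}
Let $q\ge 2$. Then $2T(p,q)$ has a unimodular triangulation if and only if $p\equiv\pm1\pmod q$. In that case $kT(p,q)$ has a standard unimodular triangulation for every $k\ge 2$.
\end{theorem}

\subsection{Sections and layers}
\label{sec:layers}

From now until the end of Section~\ref{sec:dilations} we assume $q\ge 2$. The map $(x,y,z)\mapsto(qx-py,y,z)$ sends $T(p,q)$ to
\[
T:=\conv\{(0,0,0),(q,0,0),(0,0,1),(0,q,1)\},
\]
and sends $\Z^3$ to $L\times\Z$, where
\[
L:=\{(x,y)\in\Z^2 : y\equiv bx \pmod q\},\qquad b\equiv -p^{-1}\pmod q .
\]
The reflection $(x,y,z)\mapsto(x,qz-y,z)$ preserves $T$ and changes $b$ to $-b$. So we may assume $1\le b\le q/2$ when convenient, and then $b=1$ is the case $p\equiv\pm1 \pmod q$.

All lattice notions in the plane refer to $L$. We write $e:=(q,0)$ and $f:=(0,q)$. Since $\gcd(b,q)=1$, each horizontal line $y\in\Z$ meets $L$ in a coset of $\Z e$, and each vertical line $x\in\Z$ meets it in a coset of $\Z f$. For vectors $s=(s_x,s_y)$ and $t=(t_x,t_y)$ let
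\[
s\wedge t:=\frac{s_xt_y-s_yt_x}{q}.
\]
Two lattice vectors form a basis of $L$ if and only if $s\wedge t=\pm1$. Note that
\begin{equation}
\label{eq:ef}
s\wedge e=-s_y,\qquad s\wedge f=s_x.
\end{equation}

The \emph{section} of $kT$ at height $z\in\{0,\dots,k\}$ is the rectangle
\[
R_z:=[0,(k-z)q]\times[0,zq],
\]
which degenerates to a segment for $z=0$ and $z=k$. A \emph{layer} is the part of $kT$ between two consecutive sections, and it equals their convex hull. A triangulation of a layer is \emph{standard} if it agrees with the standard triangulation of the facets of $kT$.

Let $A$ and $B$ be the two sections that bound a layer, in either order. Going counterclockwise around a section takes $2k$ primitive steps (a segment is traversed back and forth). One of $A$ and $B$ is one step wider than the other, and one step shorter. Hence, the standard triangles around the layer are based alternately on an edge of $A$ and on an edge of $B$; each side of the layer starts and ends with an edge of the section that is longer on that side. We label the boundary lattice points $a_1,\dots,a_{2k}$ of $A$ and $u_1,\dots,u_{2k}$ of $B$ counterclockwise, with indices modulo $2k$, so that these triangles are
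\begin{equation}
\label{eq:band}
a_iu_{i-1}u_i \qquad\text{and}\qquad a_ia_{i+1}u_i .
\end{equation}
The point $a_i$ lies on the side of $A$ (bottom, right, top or left) that corresponds to the side of $B$ containing the edge $u_{i-1}u_i$.

\subsection{Chains in the plane}

A \emph{chain} is a formal integer combination of oriented simplices $[a]$, $[a,a']$, $[a,a',a'']$ with vertices in $L$. We use the usual boundary operator $\partial$, with $\partial[a]=0$. A \emph{path} is a chain
\[
\langle a^0,\dots,a^n\rangle:=[a^0,a^1]+\dots+[a^{n-1},a^n]
\]
whose \emph{steps} $a^{i}-a^{i-1}$ are primitive vectors. A $2$-chain is \emph{positive} if it is a sum, perhaps empty, of counterclockwise unimodular triangles.

Two distinct primitive segments \emph{cross} if their relative interiors meet. Primitive segments that do not cross can only meet in a common endpoint, and collinear ones never cross.

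\begin{lemma}
\label{lemma:planar}
\begin{enumerate}
\item Any set of pairwise non-crossing primitive segments in a convex lattice polygon is part of a unimodular triangulation of the polygon.
\item A simple closed counterclockwise path is the boundary of a positive chain. If its edges belong to a unimodular triangulation of a convex polygon, the chain can be formed with triangles of that triangulation.
\item Let $\gamma$ and $\gamma'$ be paths with the same initial point and the same final point, along which $x$ strictly decreases. If $\gamma$ is weakly above $\gamma'$, then $\gamma-\gamma'$ is the boundary of a positive chain.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal set of pairwise non-crossing primitive segments cuts the polygon into empty triangles, and these are unimodular. This proves (1). For (2), apply (1) to the convex hull of the path, or use the given triangulation, and add the triangles enclosed by the path. In (3) the two paths do not cross. Between consecutive common vertices they either share an edge or form a simple closed counterclockwise path, to which (2) applies.
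\end{proof}

\section{A structure theorem for layers}
\label{sec:structure}

Throughout this section $A$ and $B$ are the two sections bounding a layer, in either order.

\subsection{A criterion for triangulations}

Every tetrahedron in a lattice triangulation of the layer is the join of a simplex in $A$ and a simplex in $B$. We record joins as tensor products, which is a chain version of the Cayley trick~\cite{HuberRambauSantos}. For oriented simplices $\alpha$ in $A$ and $\beta$ in $B$, let
\[
\partial(\alpha\otimes\beta):=\partial\alpha\otimes\beta+(-1)^{\dim\alpha}\,\alpha\otimes\partial\beta .
\]

\begin{definition}
A \emph{positive cell} is a product $\alpha\otimes\beta$ of one of these two kinds:
\begin{itemize}
\item one factor is a point and the other is a counterclockwise unimodular triangle;
\item $\alpha=[a,a']$ and $\beta=[u,u']$, with $(a'-a)\wedge(u'-u)=1$.
\end{itemize}
With the labels of~\eqref{eq:band}, the \emph{rim} of the layer is
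\[
\rim(A,B):=\sum_{i=1}^{2k}\bigl([a_i]\otimes[u_{i-1},u_i]+[a_i,a_{i+1}]\otimes[u_i]\bigr).
\]
\end{definition}

Since $A$ and $B$ lie in consecutive lattice planes, each positive cell spans a unimodular tetrahedron contained in the layer.

We need the following well-known fact~\cite[Section~4.5]{DLRS}. Suppose that some $d$-simplices with disjoint interiors cover a convex $d$-polytope, and that each facet of one of them either lies in the boundary of the polytope or is a facet of another one. Then they form a triangulation.

\begin{proposition}
\label{prop:criterion}
Let $M$ be a sum of positive cells with $\partial M=\rim(A,B)$. Then the tetrahedra spanned by these cells form a standard unimodular triangulation of the layer.
\end{proposition}

\begin{proof}
Place $A$ at height $0$ and $B$ at height $1$. Let $J(\alpha\otimes\beta)$ be $(-1)^{\dim\beta}$ times the oriented simplex that lists the vertices of $\alpha$ followed by those of $\beta$. Computing the determinant for each type of positive cell shows that $J$ sends it to a positively oriented tetrahedron. Expanding boundaries gives
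\[
\partial J(M)=J(\partial M)+M_B-M_A,
\]
where $M_A$ and $M_B$ are the sums of the triangles in $A$ and in $B$ that occur as factors of cells of $M$. So all triangles of $\partial J(M)$ lie in the boundary of the layer. Those not in $A$ or $B$ are the standard triangles~\eqref{eq:band}, each with coefficient $\pm1$.

Let $\mu(x)$ be the number of tetrahedra, counted with multiplicity, that contain a generic point $x\in\R^3$. When $x$ crosses a plane at a generic point, $\mu$ changes by the signed number of triangles of $\partial J(M)$ that contain the crossing point. Hence $\mu$ is constant inside the layer. It is zero outside, and it changes by $\pm1$ across a standard triangle. Therefore $\mu=1$ inside, so the tetrahedra cover the layer and have disjoint interiors.

A facet of a tetrahedron that is not in the boundary of the layer must cancel in $\partial J(M)$, so it is a facet of a second tetrahedron. Thus, we have a triangulation. Its boundary triangles are those of $\partial J(M)$, so it is standard.
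\end{proof}

Every factor of a cell of $M$ is then a face of the triangulation induced on $A$ or on $B$.

\subsection{Spiders}

\begin{definition}
\label{def:spider}
Let $Q$ be a positive chain in $B$ whose boundary is a closed path $\langle g_0,g_1,\dots,g_n\rangle$ in $B$, with $g_n=g_0$. (The path need not be simple.) A \emph{spider} for it consists of a lattice point $c\in A$ and, for each $i$ modulo $n$:
\begin{itemize}
\item a path $\lambda_i$ in $A$ (a \emph{leg}) from $c$ to a point $c_i$, all of whose steps $s$ satisfy $s\wedge(g_i-g_{i-1})=1$;
\item a path $\rho_i$ in $A$ (an \emph{arc}, perhaps trivial) from $c_i$ to $c_{i+1}$;
\item a positive chain $S_i$ in $A$ (a \emph{sector}) with $\partial S_i=\lambda_i+\rho_i-\lambda_{i+1}$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:spider}
Given a spider, the chain
\[
M:=[c]\otimes Q+\sum_i\lambda_i\otimes[g_{i-1},g_i]+\sum_i S_i\otimes[g_i]
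\]
is a sum of positive cells, and
\[
\partial M=\sum_i\bigl([c_i]\otimes[g_{i-1},g_i]+\rho_i\otimes[g_i]\bigr).
\]
\end{theorem}

\begin{proof}
Positivity holds by definition. The three parts of $M$ have boundaries
\begin{gather*}
\sum_i[c]\otimes[g_{i-1},g_i],\\
\sum_i([c_i]-[c])\otimes[g_{i-1},g_i]-\sum_i\lambda_i\otimes([g_i]-[g_{i-1}]),\\
\sum_i(\lambda_i+\rho_i-\lambda_{i+1})\otimes[g_i].
\end{gather*}
In their sum, all terms involving $[c]$ or a leg cancel.
\end{proof}

The simplest case is when $Q$ is all of $B$ and the legs form a tree.

\begin{corollary}
\label{coro:tree}
Let $A$ be two-dimensional, and let $\cA$ and $\cB$ be unimodular triangulations of $A$ and $B$. Suppose that $\cA$ contains a tree that has $a_1,\dots,a_{2k}$ as leaves, and a vertex $c$ with the following property: for every $i$, each step $s$ of the path in the tree from $c$ to $a_i$ satisfies $s\wedge(u_i-u_{i-1})=1$. Then the layer has a standard unimodular triangulation extending $\cA$ and $\cB$.
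\end{corollary}

\begin{proof}
Let $Q$ be the sum of the counterclockwise triangles of $\cB$ (zero if $B$ is a segment), and let $g_i=u_i$. Let $\lambda_i$ be the path from $c$ to $a_i$, and $\rho_i=[a_i,a_{i+1}]$. After cancelling the common part of the two legs, $\lambda_i+\rho_i-\lambda_{i+1}$ is a simple closed path in $\cA$. It is counterclockwise, because it lies in $A$ and traverses a boundary edge of $A$ counterclockwise. By Lemma~\ref{lemma:planar}(2) it bounds a sector formed by triangles of $\cA$.

Theorem~\ref{thm:spider} gives $\partial M=\rim(A,B)$, and Proposition~\ref{prop:criterion} applies. The triangulations induced on $A$ and $B$ use only simplices of $\cA$ and $\cB$, so they equal $\cA$ and $\cB$.
\end{proof}

\subsection{The two outer layers}

A \emph{backbone} of $R_1=[0,(k-1)q]\times[0,q]$ consists of:
\begin{itemize}
\item a path $\langle\eta_1,\dots,\eta_{q-1}\rangle$ in $R_1$, where $\eta_y$ has second coordinate $y$;
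\item the segments from $\eta_1$ to all lattice points of the bottom side, and from $\eta_{q-1}$ to all lattice points of the top side.
\end{itemize}
A backbone of $R_{k-1}$ is defined in the same way, exchanging the roles of $x$ and $y$. Backbones exist, and their segments are primitive and do not cross.

\begin{corollary}
\label{coro:outer}
A unimodular triangulation of $R_1$ that contains a backbone extends to a standard unimodular triangulation of the bottom layer. The same holds for $R_{k-1}$ and the top layer.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{coro:tree} with $A=R_1$, $B=R_0$, the backbone as the tree, and $c=\eta_1$. If $a_i$ is on the bottom side, then $u_i-u_{i-1}=e$ and the only step of the leg has $s_y=-1$. If $a_i$ is on the top side, then $u_i-u_{i-1}=-e$ and all steps have $s_y=1$. By~\eqref{eq:ef} the hypothesis holds. For the top layer use the symmetry $(x,y,z)\mapsto(y,x,k-z)$ of $kT$, which replaces $b$ by its inverse modulo $q$.
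\end{proof}

\section{Triangulations of dilated empty tetrahedra}
\label{sec:dilations}

\subsection{Dilation factors \texorpdfstring{$k\ge4$}{k at least 4}}
\label{sec:large}

\begin{theorem}
\label{thm:large}
For every $k\ge4$, $kT$ has a standard unimodular triangulation.
\end{theorem}

\begin{proof}
Let $2\le z\le k-2$, so that $R_z=[0,X]\times[0,Y]$ with $X,Y\ge 2q$. Let $c=(q,q)$. For each side of $R_z$ we define a \emph{trunk}, which is the path that starts at $c$ and goes through the following lattice points:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Side} & \textbf{Lattice points with} & \textbf{Steps} & \textbf{Region}\\
\hline
bottom & $0<x\le q$, \ $1\le y\le q$ & $s_y=-1$ & $x<q$, \ $y<q$\\
right & $0<y\le q$, \ $q\le x\le X-1$ & $s_x=1$ & $x>q$, \ $y\le q$\\
top & $q\le x<2q$, \ $q\le y\le Y-1$ & $s_y=1$ & $x\ge q$, \ $y>q$\\
left & $q\le y<2q$, \ $1\le x\le q$ & $s_x=-1$ & $x<q$, \ $y>q$\\
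\hline
\end{tabular}
\end{center}
The steps are as stated because a horizontal or vertical half-open interval of length $q$ on an integer line contains exactly one point of $L$. Apart from $c$, each trunk lies in the region in the last column. These regions are disjoint, so the trunks meet only at $c$.

The trunks are contained in $R':=[1,X-1]\times[1,Y-1]$, and each of them ends on the corresponding side of $R'$. Join the last point of each trunk to all lattice points on the corresponding side of $R_z$. These new segments are primitive and meet $R'$ only at their first point. Each lies in the trapezoid between a side of $R'$ and the corresponding side of $R_z$. Two of them from different trapezoids could cross only if both were contained in the common edge of the trapezoids, and collinear primitive segments do not cross. By Lemma~\ref{lemma:planar}(1), there is a unimodular triangulation of $R_z$ that contains the trunks and the new segments.

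Fix such a triangulation for each $z\in\{2,\dots,k-2\}$, and fix unimodular triangulations of $R_1$ and $R_{k-1}$ that contain backbones. The two outer layers are triangulated by Corollary~\ref{coro:outer}.

Since $k\ge4$, every other layer is bounded by at least one section $A=R_z$ with $2\le z\le k-2$. Let $B$ be its other section. Join each $a_i$ to the end of the trunk for the side that contains $u_{i-1}u_i$. Together with the trunks, this gives a tree in the triangulation of $A$. The vector $u_i-u_{i-1}$ is $e$, $f$, $-e$ or $-f$ on the bottom, right, top and left sides, respectively. By~\eqref{eq:ef}, the tree satisfies the hypothesis of Corollary~\ref{coro:tree}.

All layers now have standard unimodular triangulations, and these agree on the sections.
\end{proof}

\subsection{The third dilation: the upper section}
\label{sec:upper}

For the rest of this section $k=3$. By Theorem~\ref{thm:tetragonal} we only need to consider $2\le b<q/2$. (The value $b=q/2$ is excluded since $\gcd(b,q)=1$.) The middle layer is bounded by
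\[
A:=R_1=[0,2q]\times[0,q],\qquad B:=R_2=[0,q]\times[0,2q].
\]
We look for a triangulation of it that induces a backbone in both sections. We will use the half-turns
\[
\sigma_A(s):=2e+f-s,\qquad \sigma_B(s):=e+2f-s,
\]
which preserve the lattice, the orientation, and $A$ and $B$ respectively.

Write $q=mb+r$ with $1\le r<b$, so that $m\ge2$. Let
\[
v:=(1,b),\qquad w:=f-mv=(-m,r).
\]
Then $v\wedge f=v\wedge w=1$. Consider the lattice functionals
\[
\varphi(s):=s\wedge v=\frac{bs_x-s_y}{q},\qquad \psi(s):=s\wedge w=\frac{rs_x+ms_y}{q}.
\]

The two triangles that we remove from $B$ are
\[
K:=\conv\{0,\,2mv,\,2f\}\qquad\text{and}\qquad K':=\sigma_B(K).
\]
They are contained in $B$, since $2m\le mb<q$. Also, $K\subset\{\varphi\le 0\}$ and $K'\subset\{\varphi\ge b-2\}$, so their interiors are disjoint. See Figure~\ref{fig:three}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27]
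\begin{scope}[shift={(0,5.5)}]
\fill[black!15] (0,0)--(1,3)--(0,11)--cycle;
\fill[black!15] (22,11)--(21,8)--(22,0)--cycle;
\draw (0,0) rectangle (22,11);
\draw[thick] (15,1)--(19,2)--(12,3)--(5,4)--(9,5)--(2,6)--(6,7)--(10,8)--(3,9)--(7,10);
\draw (0,0)--(15,1)--(11,0) (15,1)--(22,0) (0,11)--(7,10)--(11,11) (7,10)--(22,11);
\draw[blue,thick] (12,3)--(8,2)--(4,1)--(1,3) (4,1)--(0,0) (12,3)--(16,4)--(21,8) (16,4)--(22,11);
\draw[red,thick,dashed] (12,3)--(8,2)--(1,3) (12,3)--(16,4)--(20,5)--(21,8);
\foreach \x/\y in {1/3,2/6,3/9,4/1,5/4,6/7,7/10,8/2,9/5,10/8}{
  \fill (\x,\y) circle (5pt); \fill (\x+11,\y) circle (5pt);}
\foreach \x in {0,11,22}{\fill (\x,0) circle (5pt); \fill (\x,11) circle (5pt);}
\node[above] at (12,3) {$c$};
\node[above right] at (0.6,3) {$v$};
\node[below] at (11,-0.3) {$A$};
\end{scope}
\begin{scope}[shift={(27,0)}]
\fill[black!15] (0,0)--(6,18)--(0,22)--cycle;
\fill[black!15] (11,22)--(5,4)--(11,0)--cycle;
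\draw (0,0) rectangle (11,22);
\draw[thick] (1,3)--(3,9)--(4,1)--(10,19);
\draw (0,0)--(1,3)--(0,11) (1,3)--(0,22) (11,22)--(10,19)--(11,11) (10,19)--(11,0);
\foreach \x/\y in {1/3,2/6,3/9,4/1,5/4,6/7,7/10,8/2,9/5,10/8}{
  \fill (\x,\y) circle (5pt); \fill (\x,\y+11) circle (5pt);}
\foreach \y in {0,11,22}{\fill (0,\y) circle (5pt); \fill (11,\y) circle (5pt);}
\node at (3,17) {$K$};
\node at (7.6,5) {$K'$};
\node[below] at (5.5,-0.3) {$B$};
\end{scope}
\end{tikzpicture}
\caption{The two sections of $3T$ for $q=11$ and $b=3$. The backbones are black. The legs for the edges parallel to $v$ are blue, and those for the edges parallel to $w$ are red and dashed.}
\label{fig:three}
\end{figure}

\begin{lemma}
\label{lemma:upper}
There is a unimodular triangulation $\cB$ of $B$ such that:
\begin{enumerate}
\item $K$ and $K'$ are unions of triangles of $\cB$, and $\sigma_B$ maps the triangles in $K$ to those in $K'$;
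\item $\cB$ contains a backbone that starts at $v$ and ends at $\sigma_B(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=1,\dots,q-1$ let
\[
n_x:=\min\{\lfloor bx/q\rfloor,\ b-2\},\qquad \xi_x:=(x,\ bx-qn_x)\in L.
\]
Since $bx/q-2<n_x\le bx/q$, we have $\xi_x\in B$. Moreover, $\xi_1=v$ and $\xi_{q-1}=(q-1,2q-b)=\sigma_B(v)$. As $\varphi(\xi_x)=n_x$, the path $\langle\xi_1,\dots,\xi_{q-1}\rangle$ lies in the band $0\le\varphi\le b-2$.

Complete this path to a backbone. The segments added join $v$ to $0$, $f$ and $2f$, or are the images of these three under $\sigma_B$. So they lie in $K$ or in $K'$, and do not cross the primitive segments in the boundary of that triangle. Two primitive segments on opposite closed sides of a line do not cross. Applied to the lines $\varphi=0$ and $\varphi=b-2$, this shows that the backbone and the primitive segments in $\partial K$ and $\partial K'$ are pairwise non-crossing. Extend them to a unimodular triangulation by Lemma~\ref{lemma:planar}(1), and replace its part in $K'$ by the image of its part in $K$.
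\end{proof}

Let $Q$ be the sum of the counterclockwise triangles of $\cB$ that are not in $K$ or $K'$. Recalling that $2f-2w=2mv$, let
\[
\zeta:=\langle 2f,\ 2f-w,\ 2mv,\ (2m-1)v,\ \dots,\ 2v,\ v\rangle .
\]
Then $\partial Q$ is the closed path $Z+\sigma_B(Z)$, where
\begin{equation}
\label{eq:Z}
Z:=[e+2f,2f]+\zeta+[v,0].
\end{equation}
The triangles of $\cB$ in $K$ are $[0,v,f]$, $[v,2f,f]$, and those in $\conv\{v,2mv,2f\}$. Let $D$ be the sum of the latter, oriented counterclockwise. Then
\begin{equation}
\label{eq:D}
\partial D=-\zeta-[v,2f].
\end{equation}

\subsection{The third dilation: the lower section}
\label{sec:lower}

The center of our spider will be $(q+1,b)$. To treat its left and right halves at the same time, we let $c$ be either of the two points
\[
c^+:=(q+1,b),\qquad c^-:=\sigma_A(c^+)=(q-1,q-b),
\]
and we construct the left half for both. Let $h$ be the second coordinate of $c$, so that $b\le h\le q-2$.

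For $y=1,\dots,q-1$ define a lattice point $\eta_y$ with second coordinate $y$ as follows. Let $\eta_h=c$. For $y<h$ take the point with $q<x<2q$, and for $y>h$ the one with $0<x<q$. Since $c^+$ is the only lattice point of $A$ with $x=q+1$, in both cases we have that
\begin{equation}
\label{eq:right}
\eta_1,\dots,\eta_{h-1} \text{ lie in the half-plane } x>c_x .
\end{equation}
Consider the paths
\[
\lambda_\uparrow:=\langle\eta_h,\eta_{h+1},\dots,\eta_{q-1},e+f\rangle,\qquad
\lambda_\downarrow:=\langle\eta_h,\eta_{h-1},\dots,\eta_1,e\rangle .
\]
By~\eqref{eq:ef} their steps satisfy $s\wedge(-e)=1$ and $s\wedge e=1$, respectively. The half-turn $\sigma_A$ maps the paths $\lambda_\uparrow$, $\lambda_\downarrow$ of $c^-$ to the paths $\lambda_\downarrow$, $\lambda_\uparrow$ of $c^+$.

\begin{lemma}
\label{lemma:lower}
For each $c\in\{c^+,c^-\}$ there are paths $\lambda_w$ and $\lambda_v$ from $c$ to $v$, and $\lambda_0$ from $c$ to $0$, all contained in $A$, with these properties:
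\begin{enumerate}
\item The steps of $\lambda_w$ satisfy $s\wedge(-w)=1$. Those of $\lambda_v$ and $\lambda_0$ satisfy $s\wedge(-v)=1$.
\item Each of the following is the boundary of a positive chain in $A$:
\begin{align*}
\Gamma_1&:=\lambda_\uparrow+\langle e+f,f,v\rangle-\lambda_w, &
\Gamma_2&:=\lambda_w-\lambda_v,\\
\Gamma_3&:=\lambda_v+[v,0]-\lambda_0, &
\Gamma_4&:=\lambda_0+[0,e]-\lambda_\downarrow .
\end{align*}
\item The chain for $\Gamma_1$ can be chosen to contain the triangle $[\eta_{q-1},e+f,f]$, and the one for $\Gamma_4$ to contain $[\eta_1,0,e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\{v,w\}$, let $\Sigma_t$ be the set of lattice points in the strip $h-t_y<y\le h$. Since $r<b$, we have $c\in\Sigma_w\subset\Sigma_v$. Since $t$ is primitive, for each $n\in\Z$ there is exactly one point $\pi_t(n)\in\Sigma_t$ with $\pi_t(n)\wedge t=n$. The vector $s=\pi_t(n+1)-\pi_t(n)$ satisfies
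\[
s_xt_y=q+s_yt_x,\qquad |s_y|<t_y .
\]
The product $|t_x|\,t_y$ equals $b$ or $mr$, and both are smaller than $q$. Hence $s_x>0$. That is, the first coordinate of $\pi_t(n)$ increases strictly with $n$.

Let $j:=1$ if $c=c^+$, and $j:=m-1$ if $c=c^-$. Then $1\le j<c_x$, and the second coordinate of $jv$ is $h$ or $h-r$, respectively. We locate the points of the two strips that have $x>j$:
\begin{itemize}
\item We have $\pi_v(0)=jv$. So the points of $\Sigma_v$ with $x>j$ are the $\pi_v(n)$ with $n\ge1$.
\item The point $\pi_w(j)$ is $jv$ or $jv+w$, so it has $x\le j$. Since $(j+1)v$ lies above the strip, $\pi_w(j+1)=(j+1)v-\ell w$ for some $\ell\ge1$, and this point has $x>j$. So the points of $\Sigma_w$ with $x>j$ are the $\pi_w(n)$ with $n\ge j+1$.
\end{itemize}

Let $\theta$ be the path through the points of $\Sigma_v$ with $j<x\le c_x$, in decreasing order of $x$. It goes from $c$ to $d:=\pi_v(1)$, and it is trivial if $c=d$. Define
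\[
\lambda_v:=\theta+[d,v],\qquad \lambda_0:=\theta+[d,0].
\]
Let $\lambda_w$ go through the points of $\Sigma_w$ with $j<x\le c_x$, in decreasing order of $x$, and then through $jv,(j-1)v,\dots,v$.

The functional $\varphi$ drops by one at each step of $\lambda_v$ and $\lambda_0$, and $\psi$ drops by one at each step of $\lambda_w$. This is part (1). Observe also that $x$ strictly decreases along the three paths, and that all their vertices other than $0$ lie in $[1,c_x]\times[1,h]$. We now prove (2) and (3), one closed path at a time.

\smallskip
\emph{The path $\Gamma_1$.} The triangle $[\eta_{q-1},e+f,f]$ is unimodular and counterclockwise. Subtracting its boundary from $\Gamma_1$ leaves
\[
\langle\eta_h,\dots,\eta_{q-1},f\rangle+[f,v]-\lambda_w .
\]
The first of these three pieces is $y$-monotone and lies in $y>h$, except for $c$. The third is $x$-monotone and lies in $\{x\ge1,\ y\le h\}$. The second lies in $x<1$, except for $v$. The only edge of the first piece that enters $x<1$ is $[\eta_{q-1},f]$. If $x_0\ge1$ denotes the first coordinate of $\eta_{q-1}$, then
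\[
(f-\eta_{q-1})\wedge(v-f)=\frac{x_0(q-b)-1}{q}>0 .
\]
So that edge meets $[f,v]$ only at $f$, and the closed path is simple. The same inequality says that it turns left at $f$, which is a corner of $A$. Hence it is counterclockwise, and Lemma~\ref{lemma:planar}(2) applies.

\smallskip
\emph{The path $\Gamma_2$.} Let $\lambda':=\theta+\langle d,jv,(j-1)v,\dots,v\rangle$. Every vertex of $\lambda_w$ is a vertex of $\lambda'$. The vertices of $\lambda'$ skipped by $\lambda_w$ belong to $\Sigma_v\setminus\Sigma_w$, so they have $y\le h-r$. An edge of $\lambda_w$ that skips some of them has its ends in $\Sigma_w\cup\{jv\}$, hence in $y\ge h-r$. Thus, $\lambda_w$ is weakly above $\lambda'$. In turn, $\lambda'$ is weakly above $\lambda_v$, because $\varphi(d)>0$ means that $d$ is below the line $\R v$. Lemma~\ref{lemma:planar}(3) applies.

\smallskip
\emph{The path $\Gamma_3$.} It is the boundary of $[d,v,0]$, and $(v-d)\wedge(-d)=d\wedge v=1$.

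\smallskip
\emph{The path $\Gamma_4$.} The triangle $[\eta_1,0,e]$ is unimodular and counterclockwise. Subtracting its boundary from $\Gamma_4$ leaves
\[
\lambda_0+[0,\eta_1]+\langle\eta_1,\dots,\eta_h\rangle .
\]
The first piece is $x$-monotone and lies in $x\le c_x$. The third is $y$-monotone and, by~\eqref{eq:right}, lies in $\{x>c_x,\ y\ge1\}$ except for $c$. The second lies in $y<1$, except for $\eta_1$. The only edge of $\lambda_0$ that enters $y<1$ is $[d,0]$. Now $\eta_1=(x_1,1)$ with $x_1>c_x\ge d_x$, and $d_y\ge1$, so $\eta_1\wedge d>0$. As for $\Gamma_1$, this shows both that the closed path is simple and that it turns left at the corner $0$ of $A$. Lemma~\ref{lemma:planar}(2) applies again.
\end{proof}

\subsection{The third dilation: the middle layer}
\label{sec:middle}

\begin{theorem}
\label{thm:three}
The tetrahedron $3T$ has a standard unimodular triangulation.
\end{theorem}

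\begin{proof}
As said above, we assume $2\le b<q/2$. We build a spider with center $c^+$ for the closed path $\partial Q=Z+\sigma_B(Z)$. The edges of $Z$, listed in~\eqref{eq:Z}, get the following legs and arcs, taken from Lemma~\ref{lemma:lower} with $c=c^+$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Edge of $Z$} & \textbf{Leg} & \textbf{Arc} & \textbf{Boundary of sector}\\
\hline
$[e+2f,2f]$ & $\lambda_\uparrow$ & $\langle e+f,f,v\rangle$ & $\Gamma_1$\\
$[2f,2f-w]$ & $\lambda_w$ & trivial & $0$\\
$[2f-w,2mv]$ & $\lambda_w$ & trivial & $\Gamma_2$\\
$[iv,(i-1)v]$, \ $i=2m,\dots,3$ & $\lambda_v$ & trivial & $0$\\
$[2v,v]$ & $\lambda_v$ & $[v,0]$ & $\Gamma_3$\\
$[v,0]$ & $\lambda_0$ & $[0,e]$ & $\Gamma_4$\\
\hline
\end{tabular}
\end{center}
For the edges of $\sigma_B(Z)$ we take the same table with $c=c^-$, and apply $\sigma_A$ to its legs, arcs and sectors. The half-turns negate all steps, so the conditions $s\wedge t=1$ are preserved. The two halves fit together because $\sigma_A$ sends the paths $\lambda_\uparrow$, $\lambda_\downarrow$ of $c^-$ to the paths $\lambda_\downarrow$, $\lambda_\uparrow$ of $c^+$. So this is a spider.

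Let $\sigma:=\sigma_A\otimes\sigma_B$. Theorem~\ref{thm:spider} gives a sum $M$ of positive cells with $\partial M=\Theta+\sigma(\Theta)$, where
\begin{align*}
\Theta:={}&[e+f]\otimes[e+2f,2f]+[e+f,f]\otimes[2f]+[0,e]\otimes[0]\\
&+[f,v]\otimes[2f]+[v]\otimes\zeta+[v,0]\otimes[v]+[0]\otimes[v,0].
\end{align*}
On the other hand, $\rim(A,B)=\Omega+\sigma(\Omega)$, where
\begin{align*}
\Omega:={}&[e+f]\otimes[e+2f,2f]+[e+f,f]\otimes[2f]+[0,e]\otimes[0]\\
&+[f]\otimes[2f,f]+[f,0]\otimes[f]+[0]\otimes[f,0].
\end{align*}

We fill the gap between $\Theta$ and $\Omega$ with the chain
\begin{align*}
N:={}&[v]\otimes D+[f,v]\otimes[v,2f]+[f]\otimes[v,2f,f]\\
&+[0,f]\otimes[v,f]+[0,v,f]\otimes[v]+[0]\otimes[0,v,f].
\end{align*}
It is a sum of positive cells, since $D$ is positive and $v\wedge f=1$ implies
\[
(v-f)\wedge(2f-v)=(2f-v)\wedge(f-v)=f\wedge(f-v)=1 .
\]
Using~\eqref{eq:D}, the boundaries of its six summands are
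\begin{align*}
\partial([v]\otimes D)&=-[v]\otimes\zeta-[v]\otimes[v,2f],\\
\partial([f,v]\otimes[v,2f])&=([v]-[f])\otimes[v,2f]-[f,v]\otimes([2f]-[v]),\\
\partial([f]\otimes[v,2f,f])&=[f]\otimes([v,2f]+[2f,f]-[v,f]),\\
\partial([0,f]\otimes[v,f])&=([f]-[0])\otimes[v,f]+[f,0]\otimes([f]-[v]),\\
\partial([0,v,f]\otimes[v])&=([f,0]-[f,v]-[v,0])\otimes[v],\\
\partial([0]\otimes[0,v,f])&=[0]\otimes([v,f]+[f,0]-[v,0]).
\end{align*}
They add up to $\Omega-\Theta$. Hence $M+N+\sigma(N)$ has boundary $\rim(A,B)$. By Proposition~\ref{prop:criterion}, it defines a standard unimodular triangulation of the middle layer.

The triangulation induced on $B$ is $\cB$, which contains a backbone by Lemma~\ref{lemma:upper}. The one induced on $A$ contains the edges of $\lambda_\uparrow$ and $\lambda_\downarrow$, hence the path $\langle\eta_1,\dots,\eta_{q-1}\rangle$ through $c^+$. By Lemma~\ref{lemma:lower}(3), applied to $c^+$ and to $c^-$, it also contains the triangles
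\[
[\eta_{q-1},e+f,f],\quad[\eta_1,0,e],\quad[\eta_1,e,2e],\quad[\eta_{q-1},2e+f,e+f].
\]
So it contains a backbone too. Corollary~\ref{coro:outer} extends the triangulation to the two outer layers.
\end{proof}

\begin{remark}
As a check on the construction, we count the cells of the middle layer that are products of two edges. The legs $\lambda_\uparrow$ and $\lambda_\downarrow$ contribute $q$. The edges parallel to $w$ contribute $2(\psi(c^+)+\psi(c^-)-2)=4r+2m-4$. Those parallel to $v$ contribute $2m(\varphi(c^+)+\varphi(c^-))=4mb-2m$. Finally, $N$ and $\sigma(N)$ contribute $4$. The total is $5q$. Each of $A$ and $B$ has $4q$ triangles and each outer layer has $7q$ tetrahedra. This gives $27q$ tetrahedra in all, which is the normalized volume of $3T$.
\end{remark}

\section{From empty tetrahedra to all lattice \texorpdfstring{$3$}{3}-polytopes}
\label{sec:all}

Theorems~\ref{thm:large} and~\ref{thm:three}, together with the case $q=1$ from Section~\ref{sec:prelim}, prove Theorem~\ref{thm:standard}. The remaining step is the gluing argument of~\cite{KantorSarkaria,SantosZiegler}.

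\begin{proof}[Proof of Theorem~\ref{thm:main}]
Triangulate $P$ using all its lattice points, so that every tetrahedron is empty. Dilate this triangulation by $k$, and refine each dilated tetrahedron as in Theorem~\ref{thm:standard}. The standard triangulation of a dilated empty triangle depends only on that triangle. Hence the refinements agree on common faces, and they form a unimodular triangulation of $kP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:threshold}]
All $k\ge3$ work, by Theorem~\ref{thm:main}. If $P$ itself has a unimodular triangulation then so does $2P$, by the same gluing applied to unimodular tetrahedra. So the set of valid factors is $\{k:k\ge k_0\}$ for some $k_0\le3$. By Theorem~\ref{thm:tetragonal}, the tetrahedra $T(0,1)$, $T(1,2)$ and $T(2,5)$ have $k_0=1$, $2$ and $3$, respectively.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} does not use convexity. It shows that, for every $k\ge3$, the $k$-th dilation of any simplicial complex formed by empty tetrahedra has a unimodular refinement. We do not claim that the triangulations obtained are regular.
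\end{remark}

\end{document}
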